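\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,array,booktabs,tikz,fullpage}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{0}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\refl}{\mathrm{refl}}
\newcommand{\ASM}{\mathrm{ASM}}
\newcommand{\VSASM}{\mathrm{VSASM}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\tile}[1]{\begin{tikzpicture}[scale=0.8,baseline=9pt]
\draw[gray] (0,0) rectangle (1,1);
\begin{scope}[very thick,blue] #1 \end{scope}\end{tikzpicture}}

\title{Alternating sign matrices and the positivity conjectures for the $q$KZ equation}
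\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We represent the polynomial solutions of the Temperley--Lieb quantum Knizhnik--Zamolodchikov equation, with periodic or reflecting boundaries, as partition functions of a solvable lattice model. The formulas hold for every loop weight $\tau$ and all spectral parameters. The model is a Temperley--Lieb quotient of the model for Hecke--Grothendieck polynomials found by Brubaker et al. In the homogeneous limit, each component becomes a sum of powers of $\tau$ over alternating sign matrices, or over vertically symmetric ones. This proves the positivity conjectures for these solutions made by Di Francesco and others in 2006--2007, and gives a correspondence of Razumov--Stroganov type with arbitrary parameters and for both boundary conditions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

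Brubaker, Dasher, Hu, Jain, Li, Lin, Mihaila, Tran, and \"Unel \cite{BDH} proved Kirillov's conjecture \cite{Kir} that the Hecke--Grothendieck polynomials have non-negative coefficients. These polynomials are generated by the divided difference operators
\[
T_i=-\beta+\bigl(1+(\alpha+\beta)y_i+\alpha\beta\, y_iy_{i+1}\bigr)\partial_i,
\qquad \partial_i=\frac{1-s_i}{y_i-y_{i+1}},
\]
and the proof replaces this recursion, which has signs, by a lattice model which has none.

An older positivity problem is attached to the same operators. Razumov and Stroganov \cite{RS04} conjectured, and Cantini and Sportiello \cite{CS} proved, that the components of the ground state of the $O(1)$ loop model on a cylinder count alternating sign matrices. The ground state is one specialization of a polynomial solution of the quantum Knizhnik--Zamolodchikov ($q$KZ) equation, which depends on a loop weight $\tau$ and on spectral parameters \cite{DZ05b,Pas}. Its components are generated by the operators $T_i$. In the homogeneous limit they were observed to be polynomials in $\tau$ with non-negative coefficients, which raises the question of what these coefficients count. In this paper we answer that question, for both periodic and reflecting boundaries.

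To state the results, let $\alpha$ be an indeterminate and put
\[
\beta=\alpha^{-1},\qquad [u]=\frac{\alpha^u-\alpha^{-u}}{\alpha-\alpha^{-1}},\qquad \tau=[2]=\alpha+\beta .
\]
The spectral parameters $\bx=(x_1,\dots,x_{2n})$ are written additively, so that a function of $\bx$ means a rational function of the $\alpha^{x_i}$ over $\mathbb{Q}(\alpha)$. A \emph{link pattern} is a non-crossing perfect matching of $\{1,\dots,2n\}$. Let $\mathcal L_n$ be the vector space with the link patterns as basis, and let $\pi_0$ be the pattern which matches each $i$ with $2n+1-i$. The Temperley--Lieb generator $e_i$ multiplies a pattern by $\tau$ if $i$ is matched with $i+1$. Otherwise it matches $i$ with $i+1$, and matches their former partners with each other. A function $\Psi=\sum_\pi\Psi_\pi(\bx)\,\pi$ satisfies the \emph{$i$-th exchange relation} if
\begin{equation}\label{eq:exchange}
[1+u]\,\Psi(s_i\bx)=\bigl([1-u]+[u]\,e_i\bigr)\Psi(\bx),\qquad u=x_i-x_{i+1}.
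\end{equation}
After the substitution $\alpha^{2x_j}=(1+\alpha y_j)/(1+\beta y_j)$, this reads $e_i\Psi=(\alpha-T_i)\Psi$.

\begin{definition}\label{def:qkz}
The \emph{periodic} and \emph{reflecting $q$KZ solutions} $\Psi^{\per}$ and $\Psi^{\refl}$ are the $\mathcal L_n$-valued Laurent polynomials in the $\alpha^{x_j}$ which satisfy \eqref{eq:exchange} for $1\le i<2n$ and have
\begin{align*}
\Psi^{\per}_{\pi_0}&=\prod_{1\le i<j\le n}[1+x_i-x_j]\prod_{n<i<j\le 2n}[1+x_i-x_j],\\
\Psi^{\refl}_{\pi_0}&=\Psi^{\per}_{\pi_0}\prod_{1\le i<j\le n}[1-x_i-x_j]\prod_{n<i<j\le 2n}[2-x_i-x_j].
\end{align*}
\end{definition}

\noindent
These are the level one solutions of minimal degree constructed in \cite{DZ05b,Pas,DZ08} and in \cite{DF07,DZ07,dGP}, up to a constant and a monomial; the customary variables are $q=-\alpha$ and $z_j=\alpha^{2x_j}$. From that literature our main theorem uses only that the solutions exist, and that
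\begin{equation}\label{eq:boundary}
\Psi^{\refl}(x_1,\dots,x_{2n-1},3-x_{2n})=\Psi^{\refl}(x_1,\dots,x_{2n}),
\end{equation}
which is one of the two boundary conditions of the reflecting $q$KZ equation. Our main result is the following.

\begin{theorem}\label{thm:main}
There is a solvable lattice model, whose states carry link patterns, with the following properties for every $n$. Its partition function on the $n\times n$ square with domain wall boundary is $\Psi^{\per}(\bx)$. Its partition function on the $2n\times n$ rectangle with U-turn boundary is $\Psi^{\refl}(\bx)$, up to an explicit scalar factor.
\end{theorem}

\noindent
The precise statement is Theorem~\ref{thm:precise}. Our principal application concerns the homogeneous limit $\bx=\bz$, for which positivity was conjectured by Di Francesco \cite{DF06,DF07}; see also Kasatani and Pasquier \cite{KP}, Di Francesco and Zinn-Justin \cite{DZ07,DZ08}, and de Gier and Pyatov \cite{dGP}.

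\begin{conjecture}\label{conj}
For every link pattern $\pi$, both $\Psi^{\per}_\pi(\bz)$ and $\Psi^{\refl}_\pi(\bz)$ lie in $\mathbb{N}[\tau]$.
\end{conjecture}

\noindent
Several partial results are known. The sums of all components are weighted counts of symmetry classes of plane partitions \cite{DZ07,DZ08,Zei}. The numbers $\Psi^{\per}_\pi(\bz)$ count fully packed loop configurations at $\tau=1$ \cite{CS}, and are degrees of orbital varieties at $\tau=2$ \cite{DZ05b}. For a special family of link patterns, Knutson and Zinn-Justin \cite{KZ19} obtained positive formulas by degenerating sheaves on conormal varieties. To our knowledge the conjecture has remained open in general.

Let $\ASM_n$ be the set of $n\times n$ alternating sign matrices, and let $\VSASM_{2n+1}$ be the set of those of order $2n+1$ which are symmetric about the vertical axis. In Section~\ref{sec:boundary} we draw each such matrix $A$ as a collection of curves on a tiled rectangle. The drawing has a link pattern $\pi(A)$, a number $b(A)$ of blank tiles, and a number $\ell(A)$ of closed loops.

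\begin{theorem}\label{thm:positivity}
For every $n\ge1$,
\[
\Psi^{\per}(\bz)=\sum_{A\in\ASM_n}\tau^{b(A)+\ell(A)}\,\pi(A),\qquad
\Psi^{\refl}(\bz)=\sum_{A\in\VSASM_{2n+1}}\tau^{b(A)+\ell(A)}\,\pi(A).
\]
In particular, Conjecture~\ref{conj} holds.
\end{theorem}

\noindent
We also prove positivity for the reflecting solution on an odd number of points (Theorem~\ref{thm:odd}).

The pattern $\pi(A)$ is in general different from the link pattern of the fully packed loop configuration of $A$. What it gains is that it comes from a solution of the Yang--Baxter equation. This allows the correspondence between loop models and alternating sign matrices to extend in three directions: to every $\tau$, to all spectral parameters, and to reflecting boundaries. In each direction the earlier general results were sum rules \cite{DZ05a,DF05,DZ07,DZ08}. We do not prove the conjecture of \cite{RS05,PRGN} on vertically symmetric fully packed loops. Theorem~\ref{thm:positivity} turns it into the statement that two link pattern statistics on $\VSASM_{2n+1}$ are equidistributed.

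The ingredients of the model have appeared before. Its weights come from the Perk--Schultz $R$-matrix \cite{PS} of type $\mathfrak{sl}(2|1)$, drawn with the tiles of the dilute $A_2^{(1)}$ loop model \cite{WN}. The closest earlier partition functions are those of \cite{BDH}, of Garbali and Zinn-Justin \cite{GZ}, and of Knutson and Zinn-Justin \cite{KZ24}. They use the same domain wall boundary, with states labeled by permutations; we pass from the Hecke algebra to its Temperley--Lieb quotient and expand in link patterns. The U-turn boundary follows Sklyanin \cite{Skl} and Kuperberg \cite{Kup}. The proof is an interpolation argument in the manner of Korepin \cite{Kor}, and of Di Francesco and Zinn-Justin \cite{DZ05a}, who used it for the sum of the components at $\tau=1$. With the right model it applies to the whole vector.

\section{The lattice model}

\subsection{Tiles and Boltzmann weights}

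The model is built from the seven tiles in Figure~\ref{fig:weights}, whose weights depend on a parameter $u$. An edge of a tile is \emph{occupied} if a curve ends on it, and \emph{empty} otherwise. Adjacent tiles must agree on whether their common edge is occupied.

\begin{figure}[ht]
\centering
\begin{tabular}{ccccccc}
\toprule
blank & \multicolumn{2}{c}{straight} & \multicolumn{2}{c}{turn} & bump & cup-cap\\
\midrule
\tile{} &
\tile{\draw (.5,0)--(.5,1);} &
\tile{\draw (0,.5)--(1,.5);} &
\tile{\draw (.5,1) arc (0:-90:.5);} &
\tile{\draw (1,.5) arc (90:180:.5);} &
\tile{\draw (.5,1) arc (0:-90:.5); \draw (1,.5) arc (90:180:.5);} &
\tile{\draw (.5,1) arc (180:270:.5); \draw (0,.5) arc (90:0:.5);}\\[12pt]
$[1+u]$ & $[u]$ & $[u]$ & $1$ & $1$ & $[1-u]$ & $[u]$\\
\bottomrule
\end{tabular}
\caption{Boltzmann weights. A turn joins top to left, or right to bottom. The bump contains both turns. The cup-cap joins top to right and left to bottom.}
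\label{fig:weights}
\end{figure}

An \emph{ordinary row} is filled with these tiles. A \emph{mirrored row} is filled with their reflections in a vertical line, each of which keeps its name and its weight. The weight of a state is the product of its local weights, multiplied by $\tau$ for each closed loop.

\subsection{Boundary conditions and partition functions}\label{sec:boundary}

Both of our systems have $n$ columns, numbered $n,n-1,\dots,1$ from left to right. All top boundary edges are occupied and all bottom boundary edges are empty. Throughout we write
\[
t_r=1-x_{n+r}\qquad(1\le r\le n).
\]

The \emph{square system} has $n$ ordinary rows. Their left boundary edges are occupied and their right boundary edges are empty. The tile in the $r$-th row from the top and in column $j$ has parameter $u=t_r+x_j$.

The \emph{U-turn system} has $n$ double rows. The $r$-th double row from the top consists of a mirrored row, with empty left boundary edge, lying above an ordinary row, with occupied left boundary edge. In column $j$, the upper tile has parameter $t_r-x_j$ and the lower tile has parameter $t_r+x_j$. The two right boundary edges form a U-turn. Either both are empty, with weight $[1+t_r]$, or both are occupied and are joined by a curve, with weight $[1-t_r]$.

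In either system, label the top of column $j$ by $j$, and label the $r$-th occupied left boundary edge by $n+r$. The curves of a state then define a link pattern on $1,\dots,2n$. The \emph{partition function} is the sum over all states of the weight times the link pattern. We denote it by $Z^{\square}$ for the square system and by $Z^{\supset}$ for the U-turn system. Theorem~\ref{thm:main} now takes the following form.

\begin{theorem}\label{thm:precise}
For every $n\ge1$,
\[
Z^{\square}=\Psi^{\per}(\bx),\qquad
Z^{\supset}=\prod_{r=1}^n[2t_r]\prod_{j=1}^n[1-x_j]\cdot\Psi^{\refl}(\bx).
\]
\end{theorem}

\noindent
The proof is given in Section~\ref{sec:proof}. For $n=1$ the first equality is trivial, and the second is the identity
\begin{equation}\label{eq:basic}
[1+t][t-y]+[1-t][t+y]=[2t][1-y],
\end{equation}
which we will use again. For $n=2$ the square system has three states. Two have link pattern $\pi_0=\{14,23\}$, and their weights add up to
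\[
[1+x_1-x_3][1+x_2-x_4]+[x_3-x_2][2+x_1-x_4]=[1+x_1-x_2][1+x_3-x_4].
\]
The third has link pattern $\{12,34\}$ and weight $[1+x_2-x_3][2+x_1-x_4]$.

We next describe the drawings used in Theorem~\ref{thm:positivity}. An \emph{alternating sign matrix} is a square integer matrix in which all rows and columns sum to $1$, and all partial sums of rows from the left and of columns from the top are $0$ or $1$. Given $A\in\ASM_n$, place one tile on each entry. Declare an edge occupied when the partial row or column sum ending at that edge is $0$. If all four edges of a tile are occupied, use the cup-cap; otherwise the tile is determined by its edges. This is the usual bijection between alternating sign matrices and osculating paths, or rotated bumpless pipe dreams \cite{LLS}, except for the way the fully occupied tiles are drawn. It identifies $\ASM_n$ with the states of the square system that have no bumps. The entries $\pm1$ correspond to the turns.

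A matrix $A\in\VSASM_{2n+1}$ has middle column $(1,-1,1,\dots,1)$ and is determined by its upper left $2n\times n$ submatrix. The submatrices which occur are exactly those with all partial sums in $\{0,1\}$, with column sums $1$, and with row sums $0,1,0,1,\dots,0,1$. We apply the same rule to this submatrix, with one change: the odd rows are mirrored, and an edge along an odd row is occupied when the partial row sum is $1$. This identifies $\VSASM_{2n+1}$ with the states of the U-turn system that have no bumps and no occupied U-turns.

In both cases $\pi(A)$, $b(A)$, and $\ell(A)$ are the link pattern, the number of blank tiles, and the number of closed loops of the state. The table below lists the elements of $\ASM_3$, with permutation matrices in one-line notation and with $\ast$ for the matrix containing a $-1$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccccc}
\pi & \{16,25,34\} & \{16,23,45\} & \{14,23,56\} & \{12,36,45\} & \{12,34,56\}\\ \hline
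A & 123 & 213,\ \ast & 231 & 312 & 132,\ 321\\
\Psi^{\per}_\pi(\bz) & 1 & 2\tau & \tau^2 & \tau^2 & \tau+\tau^3
\end{array}
\]
The three elements of $\VSASM_5$ give $\Psi^{\refl}(\bz)=\tau\,\{14,23\}+(1+\tau^2)\,\{12,34\}$.

\section{Solvability of the lattice model}

\subsection{The Yang--Baxter and reflection equations}

Let $W$ be a vector space with basis $v_1,v_2,v_+$, ordered by $1<2<+$, and let $V$ be the span of $v_1$ and $v_2$. Occupied edges will carry $V$, and empty edges will carry $v_+$. Define $E\in\operatorname{End}(W\otimes W)$ by
\[
E(v_a\otimes v_b)=
\begin{cases}
v_b\otimes v_a+\beta\,v_a\otimes v_b & \text{if } a<b,\\
v_b\otimes v_a+\alpha\,v_a\otimes v_b & \text{if } a>b,\\
0 & \text{if } a=b\ne +,\\
\tau\,v_+\otimes v_+ & \text{if } a=b=+.
\end{cases}
\]
A subscript $i$ on an endomorphism of $W\otimes W$ means that it acts on tensor factors $i$ and $i+1$. The operators $E_i$ give the Perk--Schultz representation of the Hecke algebra:
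\begin{equation}\label{eq:hecke}
E_i^2=\tau E_i,\qquad E_iE_{i+1}E_i-E_i=E_{i+1}E_iE_{i+1}-E_{i+1}.
\end{equation}
Indeed, up to signs of basis vectors, the formulas for $\beta-E_i$ on each weight space are those of a module induced from a character of a parabolic subalgebra. On $V^{\otimes n}$ the $E_i$ give the spin representation of the Temperley--Lieb algebra $\TL_n$, which is faithful (see \cite{GW}).

Put $R(u)=[1-u]+[u]E$. Then $R(0)=1$, and $R(u)$ multiplies $v_+\otimes v_+$ by $[1+u]$. For $0\neq v\in V$, its matrix on the span of $v\otimes v_+$ and $v_+\otimes v$ is
\begin{equation}\label{eq:block}
\begin{pmatrix}\alpha^{-u}&[u]\\ [u]&\alpha^{u}\end{pmatrix}.
\end{equation}
Let $K(t)\in\operatorname{End}(W)$ act by $\alpha^{-t}[1-t]$ on $V$ and by $\alpha^{t}[1+t]$ on $v_+$. In a tensor product it always acts on the last factor.

\begin{proposition}\label{prop:solvable}
The following identities hold on $W^{\otimes3}$ and $W^{\otimes2}$, respectively:
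\begin{align}
R_1(u)R_2(u+v)R_1(v)&=R_2(v)R_1(u+v)R_2(u),\label{eq:ybe}\\
R(t'-t)K(t')R(t+t')K(t)&=K(t)R(t+t')K(t')R(t'-t).\label{eq:re}
\end{align}
\end{proposition}

\begin{proof}
After expanding and using \eqref{eq:hecke}, equation \eqref{eq:ybe} reduces to
\[
[1-u-v]\bigl([u][1-v]+[1+u][v]\bigr)+[u][v][u+v]=[1-u][1-v][u+v].
\]
This follows from $[u][1-v]+[1+u][v]=[u+v]$ and $[1-u-v]+[u][v]=[1-u][1-v]$.

On $V\otimes V$ and on $v_+\otimes v_+$, all factors in \eqref{eq:re} commute. On the block \eqref{eq:block} all factors are symmetric matrices, so the two sides are transposes of each other. The off-diagonal entries of the right side are
\[
[1+t]\bigl([1+t'][t'-t]+[1-t'][t'+t]\bigr)\quad\text{and}\quad
[1-t]\bigl([1+t'][t'+t]+[1-t'][t'-t]\bigr).
\]
By \eqref{eq:basic}, both equal $[1+t][1-t][2t']$.
\end{proof}

\subsection{Row operators}

Consider $m$ columns with parameters $x_m,\dots,x_1$. On $W^{\otimes(m+1)}$ define
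\begin{align*}
L(t)&=R_1(t+x_m)R_2(t+x_{m-1})\cdots R_m(t+x_1),\\
U(t)&=L(t)\,K(t)\,R_m(t-x_1)\cdots R_2(t-x_{m-1})R_1(t-x_m).
\end{align*}
We treat the two systems together by defining $M(t)\colon W^{\otimes m}\to W\otimes W^{\otimes m}$ as
\[
M(t)\xi=
\begin{cases}
L(t)(\xi\otimes v_+) & \text{for the square system,}\\
U(t)(v_+\otimes\xi) & \text{for the U-turn system.}
\end{cases}
\]
Let $p\colon W\to V$ be the projection killing $v_+$, let $p_i$ be its action on factor $i$, and put $B(t)=p_1M(t)$. On a longer tensor product, $M(t)$ and $B(t)$ act on the last $m$ factors and $U(t)$ acts on the last $m+1$ factors.

The operator $B(t_r)$ is the transfer matrix of the $r$-th row or double row, read downward; the new factor $V$ is its occupied left boundary edge. In an ordinary tile, $R(u)$ maps the pair (top, right) to the pair (left, bottom). In a mirrored tile it maps (left, top) to (bottom, right). On $V\otimes V$, the two terms of $R(u)$ are the bump and the cup-cap. Hence $R(u)$ reproduces Figure~\ref{fig:weights}, except that the turns have weights $\alpha^{\pm u}$.

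These extra factors are easy to account for. In column $j$, a turn using the top edge contributes $\alpha^{-x_j}$ and a turn using the bottom edge contributes $\alpha^{x_j}$. There is one more of the first kind, so the product is $\alpha^{-x_j}$. In the same way, row $r$ of the square contributes $\alpha^{-t_r}$. Double row $r$ contributes $\alpha^{-t_r}$ if its U-turn is empty and $\alpha^{t_r}$ if it is occupied, which cancels the power of $\alpha$ in $K(t_r)$.

Regard a link pattern as a diagram in $\TL_n$ from the top boundary to the left boundary, and so as an operator on $V^{\otimes n}$. With $m=n$ and $Z$ the partition function of either system, we have shown that
\begin{equation}\label{eq:operator}
B(t_n)\cdots B(t_1)\,\xi=g_n\,(Z\xi)\otimes v_+^{\otimes n}\qquad(\xi\in V^{\otimes n}),
\end{equation}
where $g_n=\prod_{j=1}^n\alpha^{-x_j-t_j}$ for the square system and $g_n=\prod_{j=1}^n\alpha^{-x_j}$ for the U-turn system. By faithfulness, \eqref{eq:operator} determines $Z$.

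\begin{lemma}\label{lem:train}
Let $\widetilde B(t')$ be the row operator for $m+1$ columns with parameters $-t,x_m,\dots,x_1$. Then
\begin{align}
R_1(t'-t)\,B(t')B(t)&=[1+t'-t]\,B(t)B(t'),\label{eq:BB}\\
\widetilde B(t')\,M(t)&=c(t,t')\,M(t)B(t'),\label{eq:BM}
\end{align}
where $c(t,t')=[1+t'-t]$ for the square system and $c(t,t')=[1+t'-t][t+t']$ for the U-turn system.
\end{lemma}

\begin{proof}
For the square system, use \eqref{eq:ybe} once for each column to move $R(t'-t)$ to the right end of the two rows, where it acts on $v_+\otimes v_+$. This gives
\[
R_1(t'-t)M(t')M(t)=[1+t'-t]\,M(t)M(t').
\]
Applying $p_1p_2$, which commutes with $R_1$, gives \eqref{eq:BB}. Applying only $p_1$ gives \eqref{eq:BM}, because $\widetilde B(t')=p_1R_1(t'-t)M(t')$.

For the U-turn system we use Sklyanin's observation \cite{Skl} that $U$ satisfies the reflection equation:
\begin{equation}\label{eq:reU}
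R_1(t'-t)U(t')R_1(t+t')U(t)=U(t)R_1(t+t')U(t')R_1(t'-t).
\end{equation}
For $m=0$ this is \eqref{eq:re}. For $m>0$, write $U(t)=R_2(t+x)U'(t)R_2(t-x)$ with $x=x_m$. By \eqref{eq:ybe},
\[
U(t')R_1(t+t')U(t)=R_2(t'+x)R_1(t+x)\cdot U'(t')R_2(t+t')U'(t)\cdot R_1(t'-x)R_2(t-x).
\]
The operator $R(t'-t)$ passes through these three groups, exchanging $t$ and $t'$ in each, by \eqref{eq:ybe}, induction, and \eqref{eq:ybe} again. This proves \eqref{eq:reU}.

Applying \eqref{eq:reU} to $v_+\otimes v_+\otimes\xi$ gives
\begin{equation}\label{eq:reM}
R_1(t'-t)U(t')R_1(t+t')\bigl(v_+\otimes M(t)\xi\bigr)=[1+t'-t]\,U(t)R_1(t+t')\bigl(v_+\otimes M(t')\xi\bigr).
\end{equation}
By \eqref{eq:block} we have $p_1R_1(s)(v_+\otimes w)=[s]\,p(w)\otimes v_+$ for all $w\in W$. Therefore
\[
p_1U(t)R_1(t+t')\bigl(v_+\otimes M(t')\xi\bigr)=[t+t']\,M(t)B(t')\xi,
\]
and likewise with $t$ and $t'$ exchanged. Applying $p_1p_2$ to \eqref{eq:reM} and cancelling $[t+t']$ now gives \eqref{eq:BB}. Applying only $p_1$ gives \eqref{eq:BM}, since the left side becomes $\widetilde B(t')M(t)\xi$ by definition.
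\end{proof}

\subsection{Connection to Hecke--Grothendieck polynomials}

The Hecke--Grothendieck polynomials are
\[
\mathcal{KN}_w(\by)=T_w(y_1^{n-1}y_2^{n-2}\cdots y_{n-1}),\qquad w\in S_n.
\]
Let $f_1,\dots,f_{n-1}$ be the generators of $\TL_n$, with strands numbered outward from the upper left corner and products read from the top boundary toward the left boundary. The elements $\sigma_k=\beta-f_k$ satisfy the braid relations and $\sigma_k^2=1+(\beta-\alpha)\sigma_k$. Thus $\sigma_w$ is defined for $w\in S_n$. The next result is not needed for the main theorem, but explains the origin of our model.

\begin{proposition}\label{prop:HG}
Let $x_1=\dots=x_n=0$ and put $y_r=-[t_r]/[1+t_r]$. Then
\[
Z^{\square}=\prod_{r=1}^n[1+t_r]^{n-1}\sum_{w\in S_n}\mathcal{KN}_w(y_1,\dots,y_n)\,\sigma_{w_0w^{-1}}.
\]
\end{proposition}

\begin{proof}
By \cite[Appendix A]{BDH}, $\mathcal{KN}_w$ is the partition function of $n$ colored paths in the square, which enter at the top in the order $1,\dots,n$ and leave on the left in the order given by $w_0w^{-1}$. When $\alpha\beta=1$, the weights in a row with parameter $y$ are as follows. A blank or a top-left turn has weight $1$, a straight tile or a crossing has weight $y$, and a right-bottom turn has weight $1+\tau y+y^2$. A bump has weight $1+\alpha y$ if the smaller color enters from the top, and $1+\beta y$ otherwise.

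Fix the set of occupied edges and visit the fully occupied tiles in the direction of the paths, recording the current order $v$ of the colors by $\sigma_v$. Summing over the bump and the crossing at a tile where strands $k$ and $k+1$ meet multiplies $\sigma_v$ on the right by
\[
1+\alpha y+y\sigma_k=1+\tau y-yf_k .
\]
Now put $y=-[t]/[1+t]$ and multiply every weight in the row by $[1+t]$. The last expression becomes $[1-t]+[t]f_k$, the blank gets weight $[1+t]$, and the straight tiles get weight $-[t]$. The two turns get weights $[1+t]$ and $[1+t]^{-1}$, which leaves one factor $[1+t]$ per row.

Finally, the signs cancel. The paths visit $n^2$ tiles, counted with multiplicity, so there are as many blank tiles as fully occupied ones. The number of turns has the parity of $n$. Hence the number of straight tiles is even.
\end{proof}

Together with Theorem~\ref{thm:precise}, this expresses the homogeneous $q$KZ solution through values of the Hecke--Grothendieck polynomials:
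\[
\Psi^{\per}(\bz)=\tau^{n(n-1)}\sum_{w\in S_n}\mathcal{KN}_w(-\tau^{-1},\dots,-\tau^{-1})\,\sigma_{w_0w^{-1}}.
\]
The point of evaluation is negative and the $\sigma_w$ are signed sums of diagrams, so the positivity in Theorem~\ref{thm:positivity} is different from that proved in \cite{BDH}.

\section{Proof of the main theorem}\label{sec:proof}

We show that the two sides of Theorem~\ref{thm:precise} satisfy the same recursion at $x_{n+1}=x_n+1$ and have the same symmetries in $x_{n+1},\dots,x_{2n}$. These give enough values of $x_n$ to conclude by interpolation. Throughout, $(\Psi,\widehat Z)$ denotes one of the pairs
\[
\bigl(\Psi^{\per},\,Z^{\square}\bigr),\qquad
\Bigl(\Psi^{\refl},\ Z^{\supset}\Big/\prod_{r=1}^n[2t_r]\prod_{j=1}^n[1-x_j]\Bigr),
\]
and a superscript $(n)$ records the size when necessary. A function has \emph{degree at most $d$} in $x$ if it is a linear combination of $\alpha^{dx},\alpha^{(d-2)x},\dots,\alpha^{-dx}$, with coefficients independent of $x$. Such a function is zero if it vanishes at $d+1$ points with distinct values of $\alpha^{2x}$.

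The first two lemmas are standard (compare \cite{DZ05a,DF05}); we prove them in our normalization.

\begin{lemma}\label{lem:unique}
A solution of all the exchange relations is determined by its $\pi_0$-component. In each variable, $\Psi^{\per}$ has degree at most $n-1$ and $\Psi^{\refl}$ has degree at most $2n-2$.
\end{lemma}

\begin{proof}
Relation \eqref{eq:exchange} says that $e_i\Psi=D_i\Psi$, where
\[
D_i=\tau+\frac{[1+x_i-x_{i+1}]}{[x_i-x_{i+1}]}(s_i-1)
\]
acts on each component separately. For generic $\alpha$ the module $\mathcal L_n$ is irreducible (see \cite{GW}), so its dual is generated by the $\pi_0$-coordinate. Thus each $\Psi_\pi$ is a fixed linear combination of the functions
\[
(e_{i_1}\cdots e_{i_k}\Psi)_{\pi_0}=D_{i_k}\cdots D_{i_1}\Psi_{\pi_0}.
\]
Each $D_i$ preserves the space of functions of degree at most $d$ in every variable, and the stated bounds hold for $\Psi_{\pi_0}$.
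\end{proof}

Let $\varphi_k\colon\mathcal L_{n-1}\to\mathcal L_n$ insert an arc joining $k$ and $k+1$. Let $\bx'$ be $\bx$ with $x_n$ and $x_{n+1}$ deleted, and put $C=\Psi^{(n)}_{\pi_0}(\bx)/\Psi^{(n-1)}_{\pi_0}(\bx')$. The condition $x_{n+1}=x_n+1$ is equivalent to $x_n=-t_1$, and under it
\begin{equation}\label{eq:C}
C=\prod_{r=2}^nc(t_1,t_r)\cdot
\begin{cases}
\prod_{j<n}[1+t_1+x_j] & \text{in the periodic case,}\\
\prod_{j<n}[1+t_1+x_j][1+t_1-x_j] & \text{in the reflecting case.}
\end{cases}
\end{equation}

\begin{lemma}\label{lem:recPsi}
If $x_{n+1}=x_n+1$, then $\Psi^{(n)}(\bx)=C\,\varphi_n\bigl(\Psi^{(n-1)}(\bx')\bigr)$.
\end{lemma}

\begin{proof}
Write $x=x_n$ and $\bx'=(a_1,\dots,a_{2n-2})$, and set
\[
\Psi^{[k]}=\Psi^{(n)}(a_1,\dots,a_{k-1},x,x+1,a_k,\dots,a_{2n-2}).
\]
Relation \eqref{eq:exchange} with $u=-1$ gives $e_k\Psi^{[k]}=\tau\Psi^{[k]}$. We may therefore define $\Theta^{[k]}$ by
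\[
\Psi^{[k]}=\prod_{j<k}[1+a_j-x]\prod_{j\ge k}[2+x-a_j]\cdot\varphi_k\bigl(\Theta^{[k]}\bigr).
\]
For $k>1$ put $u=a_{k-1}-x$. Two exchange relations give
\[
[u][1+u]\,\Psi^{[k-1]}=\bigl([2-u]+[u-1]e_k\bigr)\bigl([1-u]+[u]e_{k-1}\bigr)\Psi^{[k]}=[2-u][u]\,e_{k-1}\Psi^{[k]}.
\]
Here we used $e_ke_{k-1}\varphi_k=\varphi_k$ and $[2-u]+\tau[u-1]-[u]=0$. Since $e_{k-1}\varphi_k=\varphi_{k-1}$, it follows that $\Theta^{[k]}$ does not depend on $k$; call it $\Theta$.

Taking $k=1$ shows that $\Theta$ satisfies all the exchange relations in $\bx'$. Taking $k=n$ shows that $\Theta_{\pi_0}=S\,\Psi^{(n-1)}_{\pi_0}(\bx')$, where $S=1$ in the periodic case and $S=\prod_j[1-x-a_j]$ in the reflecting case. As $S$ is symmetric in $\bx'$, Lemma~\ref{lem:unique} gives $\Theta=S\,\Psi^{(n-1)}(\bx')$. Thus $\Psi^{[n]}$ is a scalar multiple of $\varphi_n(\Psi^{(n-1)}(\bx'))$, and comparing $\pi_0$-components shows that the scalar is $C$.
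\end{proof}

We now establish the corresponding properties of the partition functions.

\begin{lemma}\label{lem:recZ}
The function $\widehat Z$ satisfies the $i$-th exchange relation for $n<i<2n$. If $x_{n+1}=x_n+1$, then $\widehat Z^{(n)}(\bx)=C\,\varphi_n\bigl(\widehat Z^{(n-1)}(\bx')\bigr)$.
\end{lemma}

\begin{proof}
We have $t_{r+1}-t_r=x_{n+r}-x_{n+r+1}$, and applying $E_r$ to the output of \eqref{eq:operator} acts on $Z$ as $e_{n+r}$. The first claim therefore follows from \eqref{eq:BB}, because $g_n$ and the normalizing factor are symmetric in $t_1,\dots,t_n$.

For the second claim let $x_n=-t_1$. Write $M$ and $B$ for the operators on the columns $n-1,\dots,1$. The row operators on all $n$ columns are then the operators $\widetilde B$ of Lemma~\ref{lem:train}, with $t=t_1$. Let $v\in V$ and $\xi\in V^{\otimes(n-1)}$. Since $R(t_1+x_n)=R(0)=1$,
\[
\widetilde B(t_1)(v\otimes\xi)=\kappa\;v\otimes M(t_1)\xi .
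\]
Here $\kappa=1$ for the square system. For the U-turn system $\kappa=[2t_1]$, which is the weight of the straight tile forced in the upper left corner. Applying \eqref{eq:BM} to the remaining rows gives
\[
\widetilde B(t_n)\cdots\widetilde B(t_1)(v\otimes\xi)=\kappa\prod_{r=2}^nc(t_1,t_r)\cdot v\otimes M(t_1)B(t_n)\cdots B(t_2)\xi .
\]
By \eqref{eq:operator} for the smaller system, $M(t_1)$ now acts on $v_+^{\otimes(n-1)}$. It sends this vector to $\lambda\,v_+^{\otimes n}$, where
\[
\lambda=\prod_{j<n}[1+t_1+x_j]\qquad\text{or}\qquad
\lambda=\alpha^{t_1}[1+t_1]\prod_{j<n}[1+t_1+x_j][1+t_1-x_j]
\]
in the two respective systems. The vector $v$ passes directly from the point $n$ to the point $n+1$, which is the arc inserted by $\varphi_n$. Hence
\[
g_nZ^{(n)}(\bx)=\kappa\lambda\prod_{r=2}^nc(t_1,t_r)\cdot g_{n-1}\,\varphi_n\bigl(Z^{(n-1)}(\bx')\bigr),
\]
with $g_{n-1}$ evaluated at $\bx'$. The ratio $g_n/g_{n-1}$ is $1$ for the square system and $\alpha^{t_1}$ for the U-turn system. By \eqref{eq:C}, the factor relating the two partition functions is $C$ in the first case and $[2t_1][1-x_n]\,C$ in the second, as required.
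\end{proof}

\begin{lemma}\label{lem:reflect}
For the U-turn system, $\widehat Z$ is invariant under $x_{2n}\mapsto3-x_{2n}$.
\end{lemma}

\begin{proof}
Put $t=t_n$, so that the substitution is $t\mapsto-1-t$. Exactly one curve enters the last double row from above, say in column $j$, and it must leave on the left. It suffices to show, for each $j$, that the total weight of this double row divided by $[2t]$ is invariant.

Consider the part of the double row formed by the columns $m,\dots,1$ and the U-turn, with all top and bottom edges empty. Let $F_m$ be its total weight when both left edges are empty, and $G_m$ its total weight when both are occupied. Then $F_0=[1+t]$, $G_0=[1-t]$, and with $x=x_m$,
\[
F_m=[1+t-x][1+t+x]\,F_{m-1},\qquad G_m=[t-x][t+x]\,G_{m-1}+F_{m-1}.
\]
Define
\[
P_m(y)=\frac{[t-y]F_m+[t+y]G_m}{[2t]}.
\]
The curve entering in column $j$ either goes straight through the upper tile or turns right. So the total weight of the double row is
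\[
[2t]\,P_{j-1}(x_j)\prod_{k=j+1}^n[1+t-x_k][t+x_k].
\]
Each product $[1+t-x][t+x]$ is invariant, and it remains to show that $P_m(y)$ is invariant.

By \eqref{eq:basic}, $P_0(y)=[1-y]$. For $m>0$, the identity $[s-1][s+1]+1=[s]^2$ gives
\[
P_m(1-x)=[1+t-x][t+x]\,P_{m-1}(-x),\qquad P_m(1+x)=[1+t+x][t-x]\,P_{m-1}(x).
\]
Both values are invariant by induction. Since $P_m$ has degree at most $1$ in $y$, it is invariant.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:precise}]
Solvability is Proposition~\ref{prop:solvable}. We prove that $\Delta=\widehat Z-\Psi$ vanishes by induction on $n$; the case $n=1$ was checked in Section~\ref{sec:boundary}. By Lemmas~\ref{lem:recPsi} and~\ref{lem:recZ} and the induction hypothesis, $\Delta$ vanishes at $x_n=x_{n+1}-1$. Moreover, $\Delta$ satisfies the exchange relations for $n<i<2n$. Applying them in turn shows that $\Delta$ vanishes at
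\[
x_n=x_i-1\qquad(n<i\le2n).
\]
In the reflecting case, $\Delta$ is also invariant under $x_{2n}\mapsto3-x_{2n}$, by \eqref{eq:boundary} and Lemma~\ref{lem:reflect}. It therefore vanishes at $x_n=2-x_{2n}$. By the exchange relations it then vanishes at
\[
x_n=2-x_i\qquad(n<i\le2n).
\]

In every state, column $n$ contains an odd number of turns, since its top edge is occupied and its bottom edge is empty. Turns have weight $1$, and every other tile in the column has degree $1$ in $x_n$. Thus $Z^{\square}$ has degree at most $n-1$ in $x_n$, and $Z^{\supset}$ has degree at most $2n-1$. By Lemma~\ref{lem:unique}, in the periodic case $\Delta$ has degree at most $n-1$ in $x_n$ and has $n$ zeros. In the reflecting case $[1-x_n]\Delta$ has degree at most $2n-1$ and has $2n$ zeros. In both cases $\Delta=0$.
\end{proof}

\section{Applications and the positivity conjectures}

At the homogeneous point, every non-zero Boltzmann weight is a power of $\tau$.

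\begin{proof}[Proof of Theorem~\ref{thm:positivity}]
Set $\bx=\bz$ in Theorem~\ref{thm:precise}. Then $t_r=1$ for all $r$, and $u=1$ for every tile. Blank tiles have weight $\tau$, bumps have weight $0$, and all other tiles have weight $1$. The first formula follows from the bijection in Section~\ref{sec:boundary}. An occupied U-turn has weight $0$ and an empty one has weight $\tau$. The $n$ empty U-turns cancel the factor $\prod_r[2t_r]=\tau^n$, and the second formula follows in the same way.
\end{proof}

The reflecting equation and its positivity conjecture are also posed for an odd number of points \cite{DF07,DZ07,dGP}. We identify link patterns on $2,\dots,2n$ having one unmatched point with the basis of $\mathcal L_n$, by joining the unmatched point to $1$. The solution $\Psi^{\mathrm{odd}}(x_2,\dots,x_{2n})$ satisfies \eqref{eq:exchange} for $2\le i<2n$, and its $\pi_0$-component is obtained from $\Psi^{\refl}_{\pi_0}$ by deleting the factors that involve $x_1$. These conditions determine it as in Lemma~\ref{lem:unique}, because $\mathcal L_n$ remains irreducible under $e_2,\dots,e_{2n-1}$.

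\begin{theorem}\label{thm:odd}
We have
\[
\Psi^{\mathrm{odd}}(\bz)=\sum_A\tau^{b'(A)+\ell(A)}\,\pi(A),
\]
where $A$ runs over the matrices in $\VSASM_{2n+1}$ with no $-1$ in the columns next to the middle column, and $b'(A)$ counts the blank tiles outside the rightmost column of the state. In particular, all components of $\Psi^{\mathrm{odd}}(\bz)$ lie in $\mathbb N[\tau]$.
\end{theorem}

\begin{proof}
Write $x=x_1$. As $\alpha^{x}\to\infty$, the ratio $[a+x][a-x]/([1+x][1-x])$ tends to $1$ for any $a$ independent of $x$. By Lemma~\ref{lem:unique}, the function $\Psi^{\refl}/([1+x][1-x])^{n-1}$ has a limit. The limit satisfies the conditions defining $\Psi^{\mathrm{odd}}$, and so equals it.

Set $x_2=\dots=x_{2n}=0$, so that $Z^{\supset}=\tau^n[1-x]\Psi^{\refl}$ and all U-turns are empty. By degree, only states with a single turn in column $1$ survive in the limit. This turn lies in the lower row of some double row $r$, since the U-turns are empty. For the same reason the tiles above it are straight and the tiles below it are blank. The column therefore has weight
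\[
[1-x]\,\bigl([1+x][1-x]\bigr)^{r-1}\bigl([2+x][2-x]\bigr)^{n-r},
\]
which contributes $1$ to the limit. The other columns are evaluated as in the proof of Theorem~\ref{thm:positivity}.
\end{proof}

Next consider the Markov chain on link patterns which applies a uniformly random generator $e_i$ with $\tau=1$. In the reflecting chain $1\le i<2n$. The periodic chain also uses the generator acting on the points $2n$ and $1$. Their stationary distributions are proportional to $\Psi^{\refl}(\bz)$ and $\Psi^{\per}(\bz)$ at $\tau=1$ \cite{DF05,DZ05a}. Theorem~\ref{thm:positivity} thus gives the following.

\begin{corollary}\label{cor:stationary}
If $A$ is uniformly distributed on $\VSASM_{2n+1}$, then $\pi(A)$ has the stationary distribution of the reflecting chain. If $A$ is uniformly distributed on $\ASM_n$, then $\pi(A)$ has the stationary distribution of the periodic chain.
\end{corollary}

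\noindent
More generally, at $\tau=1$ the vectors $\Psi^{\per}(\bx)$ and $\Psi^{\refl}(\bx)$ are the ground states of the inhomogeneous $O(1)$ loop model on a cylinder and on a strip \cite{DZ05a,DF05}. At this value, loops have weight $1$ and $[1-u]+[u]=[1+u]$. Forgetting the link pattern therefore turns our model into the six-vertex model with weights $[1+u]$, $[u]$, and $1$. We recover the theorem of \cite{DZ05a} that $\sum_\pi\Psi^{\per}_\pi(\bx)$ is the domain wall partition function, and Theorem~\ref{thm:precise} says which part of that partition function belongs to each link pattern.

For general $\tau$, the sum rule involves totally symmetric self-complementary plane partitions in a cube of side $2n$. These are in bijection with families of $n-1$ non-intersecting lattice paths with steps $(0,1)$ and $(1,1)$, where the $i$-th path runs from $(i,-i)$ to the horizontal axis. By \cite{DZ08,Zei}, the sum $\sum_\pi\Psi^{\per}_\pi(\bz)$ is the generating function of these families with weight $\tau$ for each step $(0,1)$. Theorem~\ref{thm:positivity} identifies the matching statistic on alternating sign matrices.

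\begin{corollary}\label{cor:tsscpp}
For all $n$ and $k$, the number of $A\in\ASM_n$ with $b(A)+\ell(A)=k$ equals the number of totally symmetric self-complementary plane partitions in a cube of side $2n$ whose paths have exactly $k$ steps $(0,1)$.
\end{corollary}

\noindent
For $n=4$ the common generating function is $1+6\tau+11\tau^2+12\tau^3+8\tau^4+3\tau^5+\tau^6$. This is the first size at which a closed loop occurs. It comes from the matrix
\[
\begin{pmatrix}0&1&0&0\\1&-1&0&1\\0&0&1&0\\0&1&0&0\end{pmatrix},
\]
which has $b=3$ and $\ell=1$.

Finally, the irreducible components of the variety of upper triangular $2n\times2n$ complex matrices of square zero are indexed by link patterns. The degree of the component $\mathcal O_\pi$ is the value of $\Psi^{\per}_\pi(\bz)$ at $\tau=2$ \cite{DZ05b}.

\begin{corollary}
For every link pattern $\pi$,
\[
\deg\mathcal O_\pi=\sum_{A\in\ASM_n,\ \pi(A)=\pi}2^{\,b(A)+\ell(A)}.
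\]
\end{corollary}

By Corollary~\ref{cor:stationary} and \cite{CS}, the pattern $\pi(A)$ is equidistributed on $\ASM_n$ with the fully packed loop link pattern. We do not know a bijective proof of this. One which also applied to vertically symmetric matrices would settle the conjecture of \cite{RS05,PRGN}. It would also be interesting to treat the solutions with a boundary generator, for which positivity is conjectured in \cite{dGP} and which are not covered here.

\begin{thebibliography}{99}

\bibitem{BDH} B.~Brubaker, A.~S. Dasher, M.~Hu, N.~Jain, Y.~Li, Y.~Lin, M.~Mihaila, V.~Tran, and I.~D. \"Unel, \emph{Kirillov's conjecture on Hecke--Grothendieck polynomials}, arXiv preprint, 2024.

\bibitem{CS} L.~Cantini and A.~Sportiello, \emph{Proof of the Razumov--Stroganov conjecture}, J. Combin. Theory Ser. A \textbf{118} (2011), 1549--1574.

\bibitem{dGP} J.~de~Gier and P.~Pyatov, \emph{Factorised solutions of Temperley--Lieb $q$KZ equations on a segment}, Adv. Theor. Math. Phys. \textbf{14} (2010), 795--877.

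\bibitem{DF05} P.~Di~Francesco, \emph{Inhomogeneous loop models with open boundaries}, J. Phys. A \textbf{38} (2005), 6091--6120.

\bibitem{DF06} P.~Di~Francesco, \emph{Totally symmetric self-complementary plane partitions and the quantum Knizhnik--Zamolodchikov equation: a conjecture}, J. Stat. Mech. (2006), P09008.

\bibitem{DF07} P.~Di~Francesco, \emph{Open boundary quantum Knizhnik--Zamolodchikov equation and the weighted enumeration of plane partitions with symmetries}, J. Stat. Mech. (2007), P01024.

\bibitem{DZ05a} P.~Di~Francesco and P.~Zinn-Justin, \emph{Around the Razumov--Stroganov conjecture: proof of a multi-parameter sum rule}, Electron. J. Combin. \textbf{12} (2005), R6.

\bibitem{DZ05b} P.~Di~Francesco and P.~Zinn-Justin, \emph{The quantum Knizhnik--Zamolodchikov equation, generalized Razumov--Stroganov sum rules and extended Joseph polynomials}, J. Phys. A \textbf{38} (2005), L815--L822.

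\bibitem{DZ07} P.~Di~Francesco and P.~Zinn-Justin, \emph{Quantum Knizhnik--Zamolodchikov equation: reflecting boundary conditions and combinatorics}, J. Stat. Mech. (2007), P12009.

\bibitem{DZ08} P.~Di~Francesco and P.~Zinn-Justin, \emph{Quantum Knizhnik--Zamolodchikov equation, totally symmetric self-complementary plane partitions, and alternating sign matrices}, Theoret. and Math. Phys. \textbf{154} (2008), 331--348.

\bibitem{GZ} A.~Garbali and P.~Zinn-Justin, \emph{Shuffle algebras, lattice paths and the commuting scheme}, arXiv:2110.07155.

\bibitem{GW} F.~M. Goodman and H.~Wenzl, \emph{The Temperley--Lieb algebra at roots of unity}, Pacific J. Math. \textbf{161} (1993), 307--334.

\bibitem{KP} M.~Kasatani and V.~Pasquier, \emph{On polynomials interpolating between the stationary state of a $O(n)$ model and a Q.H.E. ground state}, Comm. Math. Phys. \textbf{276} (2007), 397--435.

\bibitem{Kir} A.~N. Kirillov, \emph{Notes on Schubert, Grothendieck and key polynomials}, SIGMA \textbf{12} (2016), Paper 034.

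\bibitem{KZ19} A.~Knutson and P.~Zinn-Justin, \emph{Grassmann--Grassmann conormal varieties, integrability, and plane partitions}, Ann. Inst. Fourier \textbf{69} (2019), 1087--1145.

\bibitem{KZ24} A.~Knutson and P.~Zinn-Justin, \emph{Generic pipe dreams, lower-upper varieties, and Schwartz--MacPherson classes}, arXiv:2411.11208.

\bibitem{Kor} V.~E. Korepin, \emph{Calculation of norms of Bethe wave functions}, Comm. Math. Phys. \textbf{86} (1982), 391--418.

\bibitem{Kup} G.~Kuperberg, \emph{Symmetry classes of alternating-sign matrices under one roof}, Ann. of Math. (2) \textbf{156} (2002), 835--866.

\bibitem{LLS} T.~Lam, S.~J. Lee, and M.~Shimozono, \emph{Back stable Schubert calculus}, Compos. Math. \textbf{157} (2021), 883--962.

\bibitem{Pas} V.~Pasquier, \emph{Quantum incompressibility and Razumov Stroganov type conjectures}, Ann. Henri Poincar\'e \textbf{7} (2006), 397--421.

\bibitem{PRGN} P.~A. Pearce, V.~Rittenberg, J.~de~Gier, and B.~Nienhuis, \emph{Temperley--Lieb stochastic processes}, J. Phys. A \textbf{35} (2002), L661--L668.

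\bibitem{PS} J.~H.~H. Perk and C.~L. Schultz, \emph{New families of commuting transfer matrices in $q$-state vertex models}, Phys. Lett. A \textbf{84} (1981), 407--410.

\bibitem{RS04} A.~V. Razumov and Yu.~G. Stroganov, \emph{Combinatorial nature of the ground-state vector of the $O(1)$ loop model}, Theoret. and Math. Phys. \textbf{138} (2004), 333--337.

\bibitem{RS05} A.~V. Razumov and Yu.~G. Stroganov, \emph{$O(1)$ loop model with different boundary conditions and symmetry classes of alternating-sign matrices}, Theoret. and Math. Phys. \textbf{142} (2005), 237--243.

\bibitem{Skl} E.~K. Sklyanin, \emph{Boundary conditions for integrable quantum systems}, J. Phys. A \textbf{21} (1988), 2375--2389.

\bibitem{WN} S.~O. Warnaar and B.~Nienhuis, \emph{Solvable lattice models labelled by Dynkin diagrams}, J. Phys. A \textbf{26} (1993), 2301--2316.

\bibitem{Zei} D.~Zeilberger, \emph{Proof of a conjecture of Philippe Di Francesco and Paul Zinn-Justin related to the $q$KZ equation and to Dave Robbins' two favorite numbers}, Personal Journal of S.~B. Ekhad and D.~Zeilberger, 2007.

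\end{thebibliography}

\end{document}
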